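\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{xspace}

\newcommand{\lttree}{\textsc{Line-Tour Tree}\xspace}
\newcommand{\lltree}{\textsc{Line-Leaf Tree}\xspace}
\newcommand{\Locate}{\textnormal{\textsc{Locate}}}
\newcommand{\Cut}{\textnormal{\textsc{Cut}}}
\newcommand{\Fuse}{\textnormal{\textsc{Fuse}}}
\newcommand{\OPT}{\mathit{OPT}}
\DeclareMathOperator{\pred}{pred}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Searching in Dynamic Tree-Like Partial Orders with an Euler Tour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heeringa, Iordan, and Theran proved that an $n$-element subset of a
tree-like partial order can be stored in linear space so that
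\emph{insert}, \emph{delete}, \emph{test membership}, and
\emph{predecessor} each cost $O(\log w)$ times the height of an optimal
search tree, where $w$ is the width of the subset. We give a short proof
whose only tool is the 2--3 tree. It yields the worst-case bound
$O(\Delta\log w+\log n)$, where $\Delta$ is the largest number of children
of an element. For bounded $\Delta$ this is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A balanced search tree maintains $n$ keys from a total order in $O(\log n)$
time per operation. Suppose instead that the keys are nodes of a large
rooted tree $\mathcal U$, and that a comparison reveals only whether one
key is an ancestor of the other. We would still like to insert keys into a
set $S$, delete them, test membership, and find the \emph{predecessor} of a
key, which is its nearest ancestor in $S$. For example, $\mathcal U$ might
be a file system and $S$ the set of directories that have an access policy.
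The predecessor of a file then determines which policy governs it.

Logarithmic time is not always possible here, since siblings must be ruled
out one at a time. The benchmark is therefore $\OPT$, the minimum height of
a static search tree for the current set $S$.

\subsubsection*{{\bf Related Work}}

An optimal static search tree for a tree-like order can be found in
polynomial time~\cite{BFN}, and even in linear time~\cite{MOW}. For general
partial orders the problem is NP-hard~\cite{CDKL}. Daskalakis et
al.~\cite{DKMRV} raised the dynamic question, and Heeringa, Iordan, and
Theran~\cite{HIT} answered it for tree-like orders. Their \lltree has
linear size, is built from the Hasse diagram in linear time, and performs
all four operations in $O(\log w)\cdot\OPT$ time, where $w$ is the width of
$S$. It records a process that alternately contracts paths and leaves.
Updates repair this record through several procedures, with about twenty
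cases in all.

General dynamic trees~\cite{ST,AHLT} are also relevant. In particular, top
trees support a ``non-local search'' guided by the
application~\cite{AHLT}. A solution built on them inherits the task of
maintaining a balanced decomposition of a changing tree, which is the
difficult part of~\cite{HIT}. We only ever balance sequences.

\subsubsection*{{\bf Rebalancing preserves Euler tours.}}

As observed in~\cite{HIT}, a rotation can turn a correct search tree for a
partial order into an incorrect one. A tree that stores the Euler tour of
the Hasse diagram has no such problem, because the tour is just a sequence.
The trouble lies in searching it: when the key $u$ is incomparable to an
entry, we cannot tell whether to go left or right. Our remedy is to follow
several branches at once. The ancestors of $u$ appear along the tour first
in increasing and then in decreasing order, and the predecessor of $u$ is
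the peak of this subsequence. To find the peak, it is enough to know the
least entry under each node and to keep $O(\Delta)$ nodes on each level.

\subsubsection*{{\bf Techniques and Contributions}}

We reprove the main result of~\cite{HIT} with a different data structure,
the \lttree. It is deterministic, occupies $O(n)$ space, and is built from
the Hasse diagram in $O(n)$ time. Each of the four operations takes
\[
  O(\Delta\log w+\log n)\;\le\;O(\log w)\cdot\OPT
\]
comparisons and RAM operations in the worst case. Here $\Delta$ is the
largest number of children in the Hasse diagram, and all parameters refer
to the current set. Section~\ref{sec:construction} gives the construction
and the search. Section~\ref{sec:operations} gives the updates, which rest
on one rule for adding an element to a tour and one for removing it.

For bounded $\Delta$ our bound is $O(\OPT)$, whereas the \lltree can lose a
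factor of $\Theta(\log w)$ even then. The bounds in~\cite{HIT} for queries
and insertion are also expressed in terms of the height of the \lltree
itself, which on some sets is smaller than our bound. We do not reprove
statements about that particular structure.

Most of our ingredients are classical. Euler tours of trees come
from~\cite{TV}, and storing them in balanced trees from~\cite{HK,Tar}. The
link between segment minima of the tour and common ancestors is the basis
of~\cite{BV,BF}, and a balanced tree of such minima is used in~\cite{NS}.
Putting unbranched paths into balanced trees is the line contraction
of~\cite{HIT}, which we apply only once. Our lower bounds on $\OPT$ are the
standard ones, also used there. The step we believe to be new is the search
of Lemma~\ref{lem:locate}.

\section{Models and Definitions}\label{sec:model}

We work in the setting of~\cite{HIT}. The universe $(\mathcal U,\preceq)$
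is a finite partial order whose Hasse diagram is a tree, rooted at the
least element $\nu$. Thus $x\preceq y$ means that $x$ is an ancestor of $y$
or equals $y$. An oracle compares two elements in constant time. Every set
that we store contains $\nu$, which is a dummy element and is never
deleted.

The elements $x\preceq u$ form a chain. So for $\nu\in X\subseteq\mathcal
U$ there is a greatest $x\in X$ with $x\preceq u$, the \emph{predecessor}
$\pred_X(u)$. The Hasse diagram $H_X$ is a tree in which the parent of
$x\ne\nu$ is $\pred_{X\setminus\{x\}}(x)$. This description of parents
gives the effect of an update.

\begin{property}\label{prop:update}
Let $u\notin X$ and $p=\pred_X(u)$. Then $H_{X\cup\{u\}}$ arises from $H_X$
by adding $u$ as a child of $p$ and transferring to $u$ the children $c$ of
$p$ with $u\prec c$. Conversely, deleting an element transfers its children
to its parent.
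\end{property}

Let $n=|S|$, let $w$ be the size of a largest antichain in $S$, and let
$\Delta$ be the largest number of children of an element in $H_S$. Inside
asymptotic bounds, logarithms, degrees, and $\OPT$ are taken to be at least
$1$.

\begin{definition}[\textbf{Search trees}]
A \emph{search tree} for $S$ is a decision tree that identifies an unknown
$u\in S$ by comparing it with elements of $S$. A comparison answers
$\prec$, $=$, $\succ$, or ``incomparable.'' The least height of a search
tree for $S$ is $\OPT$.
\end{definition}

For $u\in S$, an edge query is answered by one comparison, and a dynamic
edge query in the sense of~\cite{HIT} by two. Hence our upper bounds remain
valid if $\OPT$ is defined through either kind of query.

The one result we use without proof is the textbook implementation of
sequences. A \emph{2--3 tree} stores a sequence at its leaves. All leaves
have the same depth, and each internal node has two or three children.

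\begin{fact}[{see \cite[Chapter 4]{AHU}}]\label{fact:23}
For sequences of length at most $N$, a 2--3 tree has height $O(\log N)$ and
can be built in $O(N)$ time and space. Splitting a sequence next to a given
leaf, and concatenating two sequences, take $O(\log N)$ worst-case time.
These bounds include maintaining at each node a value that is computed in
constant time from the values of its children.
\end{fact}

We reserve the word \emph{node} for 2--3 trees. The \emph{block} of a node
is the segment of the sequence stored under it. Every node has a
\emph{label}: a leaf is labeled by its entry, and an internal node by a
$\preceq$-minimal label among those of its children. By induction on
height, \emph{if a block has a least entry, then that entry is the label}.

\section{\lttree Construction and Analysis}\label{sec:construction}

We divide $H_S$ into unbranched paths and store an Euler tour of their
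first elements.

\begin{description}
\item[Lines] A \emph{line partition} of $S$ is a partition into downward
paths of $H_S$, called \emph{lines}, such that each element other than the
last of its line has exactly one child. A line begins with its \emph{head}
and ends with its \emph{tail}, which may coincide. The partition is
\emph{reduced} if no tail has exactly one child.

\item[Tours] Let $\nu\in R\subseteq\mathcal U$. If $x\in R$ has children
$c_1,\dots,c_k$ in $H_R$, listed in any order, put
\[
  \tau(x)=x\;\tau(c_1)\;x\;\tau(c_2)\;x\cdots\tau(c_k)\;x .
\]
In particular, $\tau(x)=x$ when $k=0$. We call $\tau(\nu)$ a \emph{tour} of
$R$. It has $2|R|-1$ entries.
\end{description}

\noindent
A \lttree for $S$ consists of a 2--3 tree for each line of the reduced line
partition, and a 2--3 tree for a tour of the set $R$ of heads.

\begin{lemma}\label{lem:tour}
In a tour of $R$:
\begin{enumerate}
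\item an element with $k$ children occurs $k+1$ times;
\item the entries $\succeq x$ form the contiguous segment $\tau(x)$;
\item every block has a least entry, which is therefore its label.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the definition. For (3), choose the deepest
$x$ such that $\tau(x)$ contains the block. The block does not lie within
$\tau(c)$ for any child $c$ of $x$, so it contains an occurrence of $x$.
By (2), this entry is least.
\end{proof}

\begin{lemma}\label{lem:lines}
Let $R$ be the set of heads of a line partition of $S$.
\begin{enumerate}
\item For every $u\in\mathcal U$, the line containing $\pred_S(u)$ has head
$\pred_R(u)$.
\item The children in $H_R$ of the head of a line are the children in $H_S$
of its tail.
\item If the partition is reduced, then $|R|\le 2w-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $S$ that are $\preceq u$ form the path from $\nu$ to
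$\pred_S(u)$. The last head on this path is the head of the line in which
the path ends, which proves (1). An element $y\neq\nu$ is a head exactly
when its parent $x$ in $H_S$ is a tail. Its parent in $H_R$ is then
$\pred_R(x)$, the head of the line of $x$. This proves (2). If the
partition is reduced, (2) shows that no element of $H_R$ has exactly one
child. The leaves of $H_R$ form an antichain, so there are at most $w$ of
them, and (3) follows.
\end{proof}

\subsection{Example Construction}

Let $S=\{0,\dots,7\}$ with $\nu=0$, and let $H_S$ have the edges
\[
 0\to1,\quad 1\to2,\quad 1\to3,\quad 2\to4,\quad 3\to5,\quad
 5\to6,\quad 5\to7 .
\]
The lines are $(0,1)$, $(2,4)$, $(3,5)$, $(6)$, and $(7)$. A tour of their
heads, grouped into three blocks and shown with their labels, is
\[
 \underbrace{0\;\;2\;\;0}_{0}\quad
 \underbrace{3\;\;6\;\;3}_{3}\quad
 \underbrace{7\;\;3\;\;0}_{0}.
\]
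Suppose we are looking for $7$. The middle block looks best, since its
label is the ancestor closest to $7$. In fact $7$ lies in the next block.
We now show that the best labels are never off by more than one position.

\subsection{Searching a \lttree}\label{sec:search}

The procedure $\Locate(u)$ descends the 2--3 tree of the tour one level at
a time. It keeps a list $L$ of nodes of the current level, in left-to-right
order. Initially $L$ contains only the root. Until $L$ consists of leaves,
it repeats three steps.
\begin{enumerate}
\item Replace every node in $L$ by its children.
\item Discard the nodes whose label is not $\preceq u$.
\item The remaining labels form a chain. Let $a$ be the greatest. Keep only
the nodes labeled $a$ and their immediate neighbors in $L$.
\end{enumerate}
It then returns the greatest label in $L$, together with the leaves in $L$
that carry this label.

\begin{lemma}\label{lem:locate}
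Suppose that $|R|=m$ and that every element of $H_R$ has at most $d$
children. Then $\Locate(u)$ returns $p=\pred_R(u)$ and all occurrences of
$p$ in the tour, in $O(d\log m)$ time.
\end{lemma}

\begin{proof}
We show that a node $I$ whose block contains $p$ is never discarded. Its
label is $\preceq p\preceq u$, so it survives Step 2. In Step 3 we have
$a\preceq p$, because $a\in R$ and $a\preceq u$. Let $J$ be a node in $L$
labeled $a$. The block of any node of $L$ strictly between $I$ and $J$ lies
between an occurrence of $p$ and an occurrence of $a$. By
Lemma~\ref{lem:tour}(2) it lies inside $\tau(a)$. Its label is thus
$\succeq a$, and so equals $a$. Hence $I$ is labeled $a$ or has a neighbor
in $L$ labeled $a$, and it survives Step 3.

At the end, then, $L$ contains every occurrence of $p$. All its labels are
$\preceq u$, so $p$ is the greatest.

The blocks on one level are disjoint, and each block labeled $a$ contains
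one of the at most $d+1$ occurrences of $a$. So Step 3 leaves at most
$3(d+1)$ nodes, and each of the $O(\log m)$ levels takes $O(d)$ time.
\end{proof}

To \emph{search} the \lttree for $u$, we call $\Locate(u)$ and go to the
line of the head that it returns. The elements $\preceq u$ form a nonempty
prefix of this line, and by Lemma~\ref{lem:lines}(1) the last of them is
$\pred_S(u)$. We find it by descending the 2--3 tree of the line, always
moving to the last child whose label is $\preceq u$.

\subsection{Implementation Details}

Each element of $S$ has one record, which points to its leaf in the tree of
its line. Entries and labels are pointers to these records, and nodes have
parent pointers. From a leaf we can therefore reach the root, an adjacent
entry, or either end of the sequence in time proportional to the height. We
do not store $H_S$ or $H_R$ separately, and no procedure needs to know
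$\Delta$ or $w$.

\subsection{Approximation Ratio}

A search does not modify the structure, so it unfolds into a search tree
for $S$. We call the largest number of comparisons made by a search the
\emph{height} of the \lttree.

\begin{theorem}\label{thm:height}
Searching a \lttree takes $O(\Delta\log w+\log n)$ time, and this bound is
$O(\log w)\cdot\OPT$. In the worst case the height is
$\Theta(\log w)\cdot\OPT$. The structure occupies $O(n)$ space and can be
built from $H_S$ in $O(n)$ time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lines}, we may apply Lemma~\ref{lem:locate} with $m<2w$
and $d=\Delta$. Searching the line takes a further $O(\log n)$ time. The
comparison with $\OPT$ follows from the next claim.

\begin{claim}\label{claim:opt}
$\OPT\ge\max\{\log_4 n,\ \Delta-1\}$.
\end{claim}

\begin{proof}
A search tree has at least $n$ leaves and branches at most four ways, which
gives the first bound. For the second, let $u$ range over the children of
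an element $x$ that has $\Delta$ children, and compare $u$ with some
$y\in S$. If $y\preceq x$, the answer is $y\prec u$ for every child.
Otherwise it is ``incomparable'' for every child except the one, if any,
that is $\preceq y$. An adversary can thus answer so that each comparison
eliminates at most one child.
\end{proof}

To see that the ratio is attained, give $\nu$ exactly $k\ge2$ children,
each the root of a perfect binary tree of height $k$. Then $R=S$ and
$\log w=\Theta(k)$, and searching from the top shows $\OPT\le3k$.
Occurrences of $\nu$ are more than $2^k$ entries apart, while a block at
height $j\le k/2$ has at most $3^j\le2^k$ entries. So $\Locate(\nu)$
examines at least $k+1$ nodes at each such height, and makes
$\Omega(k^2)=\Omega(\log w)\cdot\OPT$ comparisons.

Finally, one traversal of $H_S$ lists the lines, ending a line at each
element that does not have exactly one child. Lemma~\ref{lem:lines}(2) then
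gives $H_R$, and a traversal of $H_R$ gives a tour. These sequences have
total length less than $3n$, so Fact~\ref{fact:23} gives the construction
time and the space.
\end{proof}

\section{Operations}\label{sec:operations}

The parameters $n$, $w$, and $\Delta$ refer to the set before the
operation. By Property~\ref{prop:update}, an update changes each of them by
at most a constant factor, so we could equally use the set after it. By
Claim~\ref{claim:opt}, the bound in each theorem below is
$O(\log w)\cdot\OPT$.

\subsection{Test Membership and Predecessor}

The search of Section~\ref{sec:search} returns $\pred_S(u)$, and $u\in S$
exactly when $\pred_S(u)=u$. Theorem~\ref{thm:height} therefore gives the
following.

\begin{theorem}\label{thm:queries}
{\sc Test Membership} and {\sc Predecessor} run in
$O(\Delta\log w+\log n)$ time.
\end{theorem}

\subsection{Insert}

We first show how to update a tour. Both directions are needed, since
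inserting into $S$ can remove a head.

\begin{lemma}\label{lem:rewrite}
With $m$ and $d$ as in Lemma~\ref{lem:locate}, a tour of $R$ can be updated
in $O(d\log m)$ time when an element $u\ne\nu$ is added to or removed from
$R$.
\end{lemma}

\begin{proof}
For a set $C$ of siblings and an element $y$, let $[C;y]$ denote the
concatenation of the sequences $\tau(c)\,y$ over $c\in C$, in some order.
It is empty if $C$ is empty. An element $x$ with set of children $C$ thus
has $\tau(x)=x\,[C;x]$.

To add $u$, call $\Locate(u)$ and split the tour on both sides of every
occurrence of $p=\pred_R(u)$. This leaves a prefix $\alpha$, a suffix
$\beta$, and one piece $\tau(c)$ for each $c$ in the set $C$ of children of
$p$. The root of that piece is labeled $c$, so one comparison per piece
determines $D=\{c\in C: u\prec c\}$. Reassemble the pieces by the rule
\[
 \alpha\;p\;[C;p]\;\beta\quad\longrightarrow\quad
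 \alpha\;p\;u\;[D;u]\;p\;[C\setminus D;p]\;\beta .
\]

To remove $u$, call $\Locate(u)$ and split the tour on both sides of every
occurrence of $u$. Let $D$ be the set of children of $u$. The entries just
before and just after $\tau(u)$ are both the parent $p$ of $u$. Split these
off as well, and reassemble by the rule
\[
 \alpha\;p\;u\;[D;u]\;p\;\beta\quad\longrightarrow\quad
 \alpha\;p\;[D;p]\;\beta .
\]

By Property~\ref{prop:update}, each rule produces a tour of the new set.
Each uses $O(d)$ splits and concatenations on sequences of length $O(m)$.
Lemma~\ref{lem:locate} and Fact~\ref{fact:23} give the time bound.
\end{proof}

During an update we allow line partitions that are not reduced. Two helper
procedures move between them, using Lemma~\ref{lem:rewrite} whenever $R$
changes.
\begin{description}
\item[$\Cut(x)$] If $x$ is not a tail, split its line after $x$ and add the
new head to $R$.
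\item[$\Fuse(x)$] If the tail $x$ has exactly one child $y$, remove $y$
from $R$ and append the line of $y$ to the line of $x$.
\end{description}
To test the condition in $\Fuse(x)$, call $\Locate$ on the head $r$ of the
line of $x$. By Lemmas~\ref{lem:tour}(1) and~\ref{lem:lines}(2), the
condition holds exactly when $r$ occurs twice, and $y$ is then the entry
after the first occurrence. Both procedures produce a line partition, and
$x$ is the only element that can become or cease to be a tail. Both take
$O(d\log m+\log n)$ time.

To insert $u$, search for $p=\pred_S(u)$ and stop if $p=u$. Otherwise:
\begin{enumerate}
\item Call $\Cut(p)$.
\item Create the one-element line $(u)$ and add $u$ to $R$.
\item Call $\Fuse(u)$ and then $\Fuse(p)$.
\end{enumerate}

\begin{theorem}\label{thm:insert}
{\sc Insert} produces a \lttree for $S\cup\{u\}$ in
$O(\Delta\log w+\log n)$ time.
\end{theorem}

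\begin{proof}
By Property~\ref{prop:update}, all elements other than $p$ and $u$ keep
their children. After Step 2 both $p$ and $u$ are tails, so we have a line
partition of $S\cup\{u\}$. Every other tail was a tail of the original
reduced partition, and so does not have exactly one child. Step 3 therefore
makes the partition reduced. Throughout, $m\le2w+1$ and $d\le\Delta+1$ by
Lemma~\ref{lem:lines}, which gives the time bound.
\end{proof}

\subsection{Delete}

To delete $u\ne\nu$, search for it and stop if it is absent. Next find its
parent $p$ in $H_S$. If $u$ is not a head, then $p$ precedes $u$ on its
line. If $u$ is a head, the entry before its first occurrence in the tour
is its parent in $H_R$, and by Lemma~\ref{lem:lines}(2) the tail of that
element's line is $p$. Then:
\begin{enumerate}
\item Call $\Cut(p)$ and $\Cut(u)$, so that $u$ forms a line by itself.
\item Remove $u$ from $R$ and discard its line.
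\item Call $\Fuse(p)$.
\end{enumerate}

\begin{theorem}\label{thm:delete}
{\sc Delete} produces a \lttree for $S\setminus\{u\}$ in
$O(\Delta\log w+\log n)$ time.
\end{theorem}

\begin{proof}
By Property~\ref{prop:update}, $p$ is the only remaining element whose
children change. It is a tail after Step 1, so Step 2 leaves a line
partition of $S\setminus\{u\}$. Every other tail was a tail of the original
reduced partition, so Step 3 makes the partition reduced. Throughout,
$m\le2w+1$ and $d\le2\Delta$ by Lemma~\ref{lem:lines}, which gives the time
bound.
\end{proof}

Each update ends with a \lttree for the new set. The space and height
bounds of Theorem~\ref{thm:height}, and the time bounds of
Theorems~\ref{thm:queries}, \ref{thm:insert}, and~\ref{thm:delete},
therefore hold throughout any sequence of operations.

\end{document}
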